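# Tight Bounds on Recoloring in Dynamic Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** In dynamic graph coloring, a graph on at most $n$ vertices changes by insertions and deletions while remaining $q$-colorable, and an algorithm must keep it properly colored with $c$ colors. The recourse of the algorithm is the amortized number of vertices that change color per update. For bipartite graphs and constant $c$, Barba et al. showed that the optimal recourse lies between $n^{\Omega(1/c^2)}$ and $n^{O(1/c)}$. We close this gap, using inputs that are presented in batches. For all constants $c\ge q\ge2$, the optimal recourse is $\Theta(n^{1/\lfloor c/q\rfloor})$ under vertex updates and $\Theta(n^{1/\lfloor (c-1)/(q-1)\rfloor})$ under edge updates, for both deterministic and randomized algorithms. With polylogarithmic recourse, $\Theta(\log n/\log\log n)$ colors are necessary and sufficient for bipartite graphs. Forests, which gave the earlier lower bound, turn out to be easier: under edge updates, their optimal deterministic recourse is $n^{\Theta(1/c^2)}$.

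## 1 Introduction

We study how many vertices must be recolored in order to keep a changing graph properly colored. The graph has at most $n$ vertices and is $q$-colorable at all times, where $q\ge2$. After every update, the algorithm must hold a proper coloring with colors from a fixed palette of size $c\ge q$. It knows $n$, $q$, and $c$, but not the future updates.

There are two standard models. Under *vertex updates*, the graph is initially empty, and an update deletes a vertex or inserts one together with its edges to the vertices already present. Under *edge updates*, the graph initially consists of $n$ isolated vertices, and an update inserts or deletes one edge.

A vertex is *recolored* by an update if it has different colors before and after it. The first color of a vertex is free. An algorithm has *recourse* $r$ if there is a number $b$, independent of the input sequence, such that every sequence of $m$ updates causes at most $rm+b$ recolorings. The recourse is *strict* if $b=0$. For a randomized algorithm, the coloring must always be proper, and we count the expected number of recolorings on a sequence fixed in advance (an oblivious adversary). Our lower bounds hold for randomized algorithms, while our algorithms are deterministic and have strict recourse. Running times are not restricted. We write $\log$ for the binary logarithm.

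The problem was introduced by Barba et al. [1]. Later work includes trade-offs for very small recourse [15], for bounded arboricity [12], and for bipartite and interval graphs under insertions [3, 13]. Other work changes the objective, by computing colors only when they are queried [6, 12], or by bounding the distance of the recolored vertices from the update [4].

*Batches with recoloring.* Our starting point is a result of Boyar, Epstein, Favrholdt, Larsen, and Levin [5] on a model with neither deletions nor recoloring. They show that if a tree is revealed in $k$ batches, then $2k$ colors can be forced. In their construction, which is related to that of Gyárfás and Lehel [10], the batches shrink geometrically, and each batch is attached to all earlier ones so that it needs two new colors.

We show that this idea also determines the recourse of dynamic coloring. Since the later batches are small, they can be deleted and presented again many times at little cost to the adversary. An algorithm with too few colors must then repeatedly recolor a substantial part of a much larger batch. Nested time scales of this kind are familiar from the chronogram method of Fredman and Saks [9], and hidden random colorings from lower bounds for online coloring [11].

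*Graphs of bounded chromatic number.* For every integer $d\ge1$, Barba et al. [1] give an algorithm with $(d+1)q$ colors and recourse $O(dn^{1/d})$. They also prove that, for constant $c$, every deterministic algorithm has recourse $\Omega(n^{2/(c(c-1))})$, even for forests under edge updates. To our knowledge, this has remained the best lower bound for bipartite graphs, leaving a quadratic gap in the exponent.

We show that for all constants $c\ge q\ge 2$, the optimal recourse is

$$\Theta\big(n^{1/\lfloor c/q\rfloor}\big)\ \text{ for vertex updates,}\qquad \Theta\big(n^{1/\lfloor (c-1)/(q-1)\rfloor}\big)\ \text{ for edge updates.}$$

For example, for 3-coloring bipartite graphs, the earlier lower bound was $\Omega(n^{1/3})$, and the true values are $\Theta(n)$ and $\Theta(\sqrt n)$, respectively. The main contribution is the two lower bounds. The algorithm for vertex updates is essentially that of [1]. The algorithm for edge updates saves colors in the manner of the "hiding trick" of Coiteux-Roy et al. [7], who found the same exponent for the number of rounds in distributed coloring. Their lower bound rests on each vertex seeing only its neighborhood, so it does not apply here.

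Our bounds also cover growing palettes. For $\log^2n\le r\le n$ and $q\le r$, the number of colors needed for recourse $r$ is $\Theta(q\log n/\log r)$ in both models. We do not determine the trade-off for smaller $r$. There, for edge updates, Solomon and Wein [15] obtain recourse $O(r)$ with $O((q/r)\log^3n)$ colors, and save nearly a logarithmic factor by randomization.

*Forests.* For graphs of arboricity $\alpha$, Henzinger, Neumann, and Wiese [12] maintain $O(\alpha\log n)$ colors with polylogarithmic update time, and hence polylogarithmic recourse.

We show that for forests under edge updates, $O(\sqrt K)$ colors suffice for recourse $O(Kn^{2/K}\log n)$. Thus, the exponent in the lower bound of [1] is correct for forests up to a constant factor, and the gap for bipartite graphs could not have been closed using forests. It also follows that $O(\sqrt{\log n/\log\log n})$ colors suffice for polylogarithmic recourse on forests.

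## 2 Batches with Recoloring

In this section, we turn lower bounds for inputs given in batches into lower bounds on recourse. The argument is the same for both types of updates.

Let $k\ge1$, $B\ge2$, and $U\ge 1$ be integers. A *batch instance* with these parameters consists of independent random variables $\omega_0,\dots,\omega_k$ with finite ranges, and $q$-colorable graphs $G_0\subseteq\dots\subseteq G_k$ on at most $n$ vertices. The graph $G_i$ is determined by $\omega_0,\dots,\omega_i$. It is obtained from $G_{i-1}$ (for $i=0$, from the initial graph) by at most $UB^{k-i}$ insertions, which form *batch $i$*.

A *response* is a sequence of random proper $c$-colorings $\varphi_0,\dots,\varphi_k$ of $G_0,\dots,G_k$ such that, for each $i\ge1$, the variable $\omega_i$ is independent of $(\omega_0,\dots,\omega_{i-1},\varphi_{i-1})$. We call this tuple the *past* of batch $i$. For $i\ge1$, let $\Delta_i$ be the number of vertices of $G_{i-1}$ on which $\varphi_{i-1}$ and $\varphi_i$ differ.

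**Lemma 1.** *Suppose that every response to some batch instance satisfies*

$$\sum_{i=1}^k \frac{\mathbb E[\Delta_i]}{B^{k-i}}\ge W .$$

*Then every algorithm with $c$ colors has recourse at least $W/(2k(k+1)U)$.*

*Proof.* The adversary repeatedly calls Play$(0)$, defined as follows.

> **Play$(i)$**
> 1. Draw a fresh copy of $\omega_i$ and insert batch $i$, using the values $\omega_0,\dots,\omega_{i-1}$ of the enclosing calls.
> 2. If $i<k$, call Play$(i+1)$ exactly $B$ times.
> 3. Delete batch $i$.

The sequence does not depend on the algorithm, and every graph that occurs is $q$-colorable. One call of Play$(0)$ contains $B^i$ calls of Play$(i)$, so it makes at most $\sum_{i=0}^k B^i\cdot2UB^{k-i}=2(k+1)UB^k$ updates.

Consider any call $\pi_0$ of Play$(0)$, and let $X$ be the number of recolorings during it. For $i=1,\dots,k$, choose $\pi_i$ uniformly among the $B$ calls made by $\pi_{i-1}$, independently of everything else. For $i<k$, let $\varphi_i$ be the algorithm's coloring when $\pi_{i+1}$ begins. Let $\varphi_k$ be its coloring after step 1 of $\pi_k$. Since $\pi_i$ draws $\omega_i$ after $\varphi_{i-1}$ has been fixed, these colorings form a response.

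Each vertex counted by $\Delta_i$ is present throughout $\pi_i$ and is recolored during it. The call $\pi_i$ is uniform among $B^i$ calls that are disjoint in time, so $\mathbb E[\Delta_i]\le\mathbb E[X]/B^i$. The assumption now gives $\mathbb E[X]\ge WB^k/k$. We divide by the bound on the number of updates. As the number of calls of Play$(0)$ grows, the additive term $b$ becomes negligible. ∎

In [5], the adversary inspects the coloring and uses the pigeonhole principle to decide where the next batch is attached. Our adversary attaches it at random. The next lemma will show that the algorithm gains little from choosing its colors after seeing the outcome.

**Lemma 2.** *Let $\mathcal A$ be a finite set and let $p>0$. For each $a\in\mathcal A$, let $Y_a$ be a sum of $m_a\ge0$ independent indicator variables, each equal to $1$ with probability at least $p$. Let $A$ be a random element of $\mathcal A$, which may depend arbitrarily on these variables. Then*

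$$\mathbb E[m_A]\le \frac2p\big(\mathbb E[Y_A]+\ln|\mathcal A|\big).$$

*Proof.* For each $a$, we have $\mathbb E[e^{-Y_a}]\le(1-p(1-1/e))^{m_a}\le e^{-pm_a/2}$. By Jensen's inequality,

$$\exp\big(\mathbb E[pm_A/2-Y_A]\big)\le \mathbb E\big[e^{pm_A/2-Y_A}\big]\le\sum_{a\in\mathcal A}\mathbb E\big[e^{pm_a/2-Y_a}\big]\le|\mathcal A|. \qquad ∎$$

## 3 Graphs of Bounded Chromatic Number

We treat the two types of updates separately. Both lower bounds use a complete $B$-ary tree of height $k$, whose elements we call *nodes*. The leaves have level $0$ and the root has level $k$. There are $B^{k-i}$ nodes of level $i$, and fewer than $2B^k$ in total. A node counts as its own ancestor and descendant.

Both algorithms use the same schedule. Let $s=\lceil n^{1/k}\rceil$. The *order* of update number $t\ge1$ is the largest $j\in\{1,\dots,k\}$ such that $s^{j-1}$ divides $t$. At most $m/s^{j-1}$ of the first $m$ updates have order $j$.

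### 3.1 Vertex updates

We begin with an instance in which every batch forces $q$ new colors, unless many earlier vertices are recolored.

**Lemma 3.** *Let $k\ge1$, $B\ge2$, $c<(k+1)q$, and $n\ge2qB^k$. Under vertex updates, every algorithm with $c$ colors has recourse at least*

$$\frac{B-4kq\ln c}{10\,q\,k(k+1)} .$$

*Proof.* For each node $x$, there is a set of vertices $C_x=\{(x,t)\mid t\in\mathbb Z_q\}$. Each node $y$ other than the root has an independent uniform *shift* $\sigma(y)\in\mathbb Z_q$. For $i\ge1$, the variable $\omega_i$ consists of the shifts of the nodes of level $i-1$, and $\omega_0$ is constant. If $y$ is a descendant of $x$, the *class at $x$* of the vertex $(y,t)$ is $t$ plus the sum of the shifts on the path from $y$ to $x$, excluding $x$.

Batch $i$ consists of the sets $C_x$ for the nodes $x$ of level $i$. The vertex $(x,t)$ is joined to every vertex that belongs to a descendant of $x$ and whose class at $x$ differs from $t$. In particular, $C_x$ is a clique. Vertices with different classes at $x$ have different classes at the root, so the graph is $q$-colorable. This is a batch instance with $U=q$.

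Fix a response. For a leaf $z$, let $P_i(z)$ be the union of the sets $C_y$ over the ancestors $y$ of $z$ of level at most $i$. Let $\Phi_i$ be the average of $|\varphi_i(P_i(z))|$ over all leaves $z$. Then $\Phi_0=q$ and $\Phi_k\le c$. We show that for $i\ge1$,

$$\mathbb E[\Phi_i]\ge\mathbb E[\Phi_{i-1}]+q-\frac{4q\ln c}{B}-\frac{5\,\mathbb E[\Delta_i]}{B^{k-i+1}}. \tag{1}$$

Condition on the past of batch $i$. Consider a node $x$ of level $i$ with children $y_1,\dots,y_B$. Partition the leaves below $x$ into fixed groups $\{z_1,\dots,z_B\}$, with $z_\ell$ below $y_\ell$, and consider one group. Let $S_\ell=\varphi_{i-1}(P_{i-1}(z_\ell))$, and let $d_\ell$ be the number of vertices of $P_{i-1}(z_\ell)$ on which $\varphi_{i-1}$ and $\varphi_i$ differ.

For each $\ell$ and each $a\in S_\ell$, fix one vertex of $P_{i-1}(z_\ell)$ that has color $a$ under $\varphi_{i-1}$, and call it a *witness* for $a$. Let $m_a$ be the number of witnesses for $a$, and let $Y_{a,t}$ be the number of them adjacent to $(x,t)$. The class at $y_\ell$ of a witness below $y_\ell$ is determined by the past, while the shifts $\sigma(y_\ell)$ are still independent and uniform. Hence, the witnesses for $a$ are adjacent to $(x,t)$ independently, each with probability $1-1/q\ge1/2$. With $a_t=\varphi_i(x,t)$, Lemma 2 gives

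$$\mathbb E[m_{a_t}]\le4\,\mathbb E[Y_{a_t,t}]+4\ln c .$$

Since $\varphi_i$ is proper, every witness counted by $Y_{a_t,t}$ has changed color. The $q$ colors $a_t$ are distinct, so they have distinct witnesses. Therefore, $\sum_tY_{a_t,t}\le\sum_\ell d_\ell$.

The set $\varphi_i(P_i(z_\ell))$ contains all the colors $a_t$ and all but at most $d_\ell$ colors of $S_\ell$. Thus,

$$|\varphi_i(P_i(z_\ell))|\ge|S_\ell|+q-|\{t\mid a_t\in S_\ell\}|-d_\ell .$$

Summed over $\ell$, the terms $|\{t\mid a_t\in S_\ell\}|$ give $\sum_tm_{a_t}$. We obtain

$$\mathbb E\Big[\sum_\ell|\varphi_i(P_i(z_\ell))|\Big]\ge\sum_\ell|S_\ell|+qB-4q\ln c-5\,\mathbb E\Big[\sum_\ell d_\ell\Big].$$

A vertex lies in $P_{i-1}(z)$ for at most $B^{i-1}$ leaves $z$, so the numbers $d_\ell$ of all groups add up to at most $B^{i-1}\Delta_i$. Summing over all $B^{k-1}$ groups, dividing by $B^k$, and removing the conditioning proves (1).

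We add (1) for $i=1,\dots,k$ and use $(k+1)q-c\ge1$. This gives $\sum_i\mathbb E[\Delta_i]/B^{k-i}\ge(B-4kq\ln c)/5$, and Lemma 1 completes the proof. ∎

The matching algorithm is the big-buckets algorithm of [1], which is based on [2], with its two largest buckets merged. We include the proof because the exact number of colors matters.

**Lemma 4.** *For every $k\ge1$, there is an algorithm for vertex updates with $kq$ colors and strict recourse $k\lceil n^{1/k}\rceil$.*

*Proof.* The vertices are kept in buckets $1,\dots,k$, each with its own $q$ colors. At an update of order $j$, we move the new vertex, if there is one, and the contents of buckets $1,\dots,j-1$ to bucket $j$. We then color the subgraph induced by bucket $j$ from scratch.

For $j<k$, bucket $j$ is emptied at every multiple of $s^j$, so it holds at most $s^j$ vertices. Bucket $k$ holds at most $n\le s^k$ vertices. Thus, $m$ updates cause at most $\sum_{j=1}^k(m/s^{j-1})s^j=ksm$ recolorings. ∎

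The same bound holds if edge updates are also allowed, as in [1]: one endpoint of an inserted edge is treated as the new vertex.

Taking $k=\lfloor c/q\rfloor$ and $B=\lfloor(n/(2q))^{1/k}\rfloor$ in Lemmas 3 and 4 gives our first result.

**Theorem 1.** *For all constants $c\ge q\ge2$, the optimal recourse for $c$-coloring $q$-colorable graphs under vertex updates is $\Theta(n^{1/\lfloor c/q\rfloor})$, with or without randomization.*

### 3.2 Edge updates

The previous instance is of no use under edge updates, since even its last batch has at least $B^k$ edges. In the next construction, the edges between a large level and a small level are inserted early, with the large level. We use many copies of the tree, and each batch joins groups of copies that were previously disconnected. Each batch then forces $q-1$ new colors.

**Lemma 5.** *Let $k\ge1$, $B\ge2$, $c\le(k+1)(q-1)$, $L=4(k+1)q^2c$, and $n\ge2L^{k+1}B^k$. Under edge updates, every algorithm with $c$ colors has recourse at least*

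$$\frac{B}{10\,q\,k(k+1)^2L^2}.$$

*Proof.* A *word* is a tuple $w=(w_0,\dots,w_k)\in\{1,\dots,L\}^{k+1}$. There is a vertex $(w,x)$ for each word $w$ and each node $x$. Any remaining vertices stay isolated. The variable $\omega_i$ is a uniformly random function from $\{1,\dots,L\}$ to $\mathbb Z_q$. Two words $w,w'$ are *$i$-opposed* if they differ only in coordinate $i$ and $\omega_i(w_i)\ne\omega_i(w'_i)$.

Batch $i$ contains the edge between $(w',x)$ and $(w,y)$ whenever $w$ and $w'$ are $i$-opposed, $x$ has level $i$, and $y$ is an ancestor of $x$. Giving $(w,x)$ the color $\sum_{h=0}^k\omega_h(w_h)\in\mathbb Z_q$ is a proper coloring. Batch $i$ has at most $(k+1)L^{k+2}B^{k-i}$ edges, so this is a batch instance with $U=(k+1)L^{k+2}$.

For a leaf $z$, let $z^{(h)}$ be its ancestor of level $h$. Define

$$N_i(w,z)=\{(w',z^{(h)})\mid 0\le h\le i,\ w'\text{ is $h$-opposed to }w\},$$

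and $N_{-1}(w,z)=\emptyset$. The set $N_i(w,z)$ is determined by $\omega_0,\dots,\omega_i$. Each of its vertices is adjacent in $G_i$ to $(w,z^{(j)})$, for every $j\ge i$.

Fix a response. Let $\Phi_i$ be the average of $|\varphi_i(N_i(w,z))|$ over all words $w$ and leaves $z$, and put $\Phi_{-1}=0$ and $\Delta_0=0$. Since the vertices of $N_k(w,z)$ have a common neighbor, $\Phi_k\le c-1$. We show that for $0\le i\le k$,

$$\mathbb E[\Phi_i]\ge\mathbb E[\Phi_{i-1}]+q-1-\frac{2q^2c}{L}-\frac{(2q+1)\,\mathbb E[\Delta_i]}{L^kB^{k-i+1}}. \tag{2}$$

Condition on the past of batch $i$, which is empty for $i=0$. Fix a leaf $z$ and a *line*, that is, $L$ words $w^1,\dots,w^L$ that agree outside coordinate $i$ and satisfy $w^\ell_i=\ell$. Let $S_\ell=\varphi_{i-1}(N_{i-1}(w^\ell,z))$, and let $d_\ell$ be the number of vertices of $N_{i-1}(w^\ell,z)$ on which $\varphi_{i-1}$ and $\varphi_i$ differ. For $i=0$, we put $S_\ell=\emptyset$ and $d_\ell=0$.

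Let $v_\ell=(w^\ell,z^{(i)})$, and for $t\in\mathbb Z_q$, let

$$A_t=\{\varphi_i(v_\ell)\mid\omega_i(\ell)=t\}.$$

The vertices $v_\ell$ and $v_{\ell'}$ are adjacent whenever $\omega_i(\ell)\ne\omega_i(\ell')$, so the sets $A_t$ are pairwise disjoint. The set $\varphi_i(N_i(w^\ell,z))$ contains $A_t$ for every $t\ne\omega_i(\ell)$, and it contains all but at most $d_\ell$ colors of $S_\ell$. Hence,

$$|\varphi_i(N_i(w^\ell,z))|\ge|S_\ell|+q-1-|\{t\mid A_t\subseteq S_\ell\}|-d_\ell . \tag{3}$$

For a set $A$ of colors, possibly empty, let $m_A$ be the number of indices $\ell$ with $A\subseteq S_\ell$. Let $Y_{A,t}$ be the number of these indices with $\omega_i(\ell)=t$. We apply Lemma 2 to the family of all $2^c$ sets of colors, with $p=1/q$, and obtain

$$\mathbb E[m_{A_t}]\le2q\,\mathbb E[Y_{A_t,t}]+2qc .$$

If $\ell$ is counted by $Y_{A_t,t}$, then $\varphi_i(v_\ell)\in A_t\subseteq S_\ell$. Some vertex of $N_{i-1}(w^\ell,z)$ therefore had the color $\varphi_i(v_\ell)$ under $\varphi_{i-1}$. That vertex is adjacent to $v_\ell$, so it has changed color, and $d_\ell\ge1$. Each $\ell$ is counted for at most one $t$, which gives $\sum_tY_{A_t,t}\le\sum_\ell d_\ell$. Summing (3) over $\ell$, we find

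$$\mathbb E\Big[\sum_\ell|\varphi_i(N_i(w^\ell,z))|\Big]\ge\sum_\ell|S_\ell|+(q-1)L-2q^2c-(2q+1)\,\mathbb E\Big[\sum_\ell d_\ell\Big].$$

For $i\ge1$, a vertex lies in $N_{i-1}(w,z)$ for at most $LB^{i-1}$ of the $L^{k+1}B^k$ pairs $(w,z)$. Averaging over all lines and leaves, and removing the conditioning, proves (2).

We add (2) for $i=0,\dots,k$. By the choice of $L$, this gives

$$c-1\ge(k+1)(q-1)-\frac12-\frac{2q+1}{L^kB}\sum_{i=1}^k\frac{\mathbb E[\Delta_i]}{B^{k-i}} .$$

Since $c\le(k+1)(q-1)$, the sum is at least $L^kB/(4q+2)\ge L^kB/(5q)$. The claim follows from Lemma 1. ∎

For the upper bound, we observe that one color class of the recently affected vertices can keep its old colors.

**Lemma 6.** *For every $k\ge1$, there is an algorithm for edge updates with $k(q-1)+1$ colors and strict recourse $2k\lceil n^{1/k}\rceil$.*

*Proof.* The colors are $0$ and the pairs $(j,a)$ with $1\le j\le k$ and $1\le a\le q-1$. Let $\gamma_t$ denote the coloring after update $t$, where $\gamma_0$ gives every vertex the color $0$.

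Suppose that update $t$ has order $j$. If $j<k$, let $\tau(t)\ge0$ be the largest multiple of $s^j$ below $t$. If $j=k$, let $\tau(t)=0$. Let $Z_t$ be the set of endpoints of the edges inserted by updates $\tau(t)+1,\dots,t$. In both cases, $|Z_t|\le2s^j$. We compute a proper coloring $f$ of the current graph with colors $0,\dots,q-1$, and set

$$\gamma_t(v)=\begin{cases}(j,f(v))&\text{if }v\in Z_t\text{ and }f(v)\ne0,\\ \gamma_{\tau(t)}(v)&\text{otherwise.}\end{cases}$$

We show by induction that $\gamma_t$ is proper and uses no pair $(j',a)$ with $j'<j$. Either $\tau(t)=0$ or $\tau(t)$ has order larger than $j$, so $\gamma_{\tau(t)}$ uses no pair $(j',a)$ with $j'\le j$. This proves the second statement. It also shows that an edge can be monochromatic only if both its endpoints take their colors from $\gamma_{\tau(t)}$. Such an edge was not present at time $\tau(t)$, since $\gamma_{\tau(t)}$ was proper. Its endpoints therefore lie in $Z_t$ and both have $f$-color $0$, which is impossible.

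If $\tau(t)<t'\le t$, then $t'$ has order at most $j$, so $\tau(t)\le\tau(t')<t'$ and $Z_{t'}\subseteq Z_t$. By induction on $t'$, the coloring $\gamma_{t'}$ agrees with $\gamma_{\tau(t)}$ outside $Z_t$. Hence, update $t$ recolors at most $2s^j$ vertices, and $m$ updates cause at most $2ksm$ recolorings. ∎

For $k=\lfloor(c-1)/(q-1)\rfloor$, we have $k(q-1)+1\le c\le(k+1)(q-1)$. Lemmas 5 and 6, with $B=\lfloor(n/(2L^{k+1}))^{1/k}\rfloor$, therefore give the following.

**Theorem 2.** *For all constants $c\ge q\ge2$, the optimal recourse for $c$-coloring $q$-colorable graphs under edge updates is $\Theta(n^{1/\lfloor(c-1)/(q-1)\rfloor})$, with or without randomization. For bipartite graphs, it is $\Theta(n^{1/(c-1)})$.*

### 3.3 A growing number of colors

The losses in Lemmas 3 and 5 are only polynomial in $k$ and $q$, so the lemmas remain useful when these parameters depend on $n$.

**Theorem 3.** *Let $n$ be sufficiently large, and let $q$ and $r$ be integers with $2\le q\le r$ and $\log^2n\le r\le n$. For either type of update, the smallest number of colors that allows recourse $r$ is $\Theta(q\log n/\log r)$, with or without randomization.*

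*Proof.* For the upper bound, we use Lemmas 4 and 6 with $k=\lceil3\log n/\log r\rceil$. Then $k\le\log n\le\sqrt r$ and $\lceil n^{1/k}\rceil\le2r^{1/3}$. The algorithms use at most $kq$ colors and have recourse at most $4r^{5/6}\le r$.

For the lower bound, let $k=\lfloor\log n/(31\log r)\rfloor$. If $k=0$, a clique on $q$ vertices proves the claim. Otherwise, let $c=(k+1)(q-1)$ and $B=r^{18}$. We have $k+1\le r$, $c\le r^2$, and $L\le r^6$, so

$$2qB^k\le2L^{k+1}B^k\le r^{31k}\le n .$$

Thus, Lemmas 3 and 5 apply, and both give recourse at least $r^2/10>r$. More than $c\ge q\log n/(62\log r)$ colors are therefore needed. ∎

## 4 Forests

For forests, Lemma 6 gives recourse $O(Kn^{1/K})$ with $K+1$ colors. We now show that $O(\sqrt K)$ colors suffice for a comparable recourse. Throughout this section, $K\ge1$ is an integer, $s=\max\{3,\lceil n^{1/K}\rceil\}$, and $Q$ is the smallest power of two with $Q\ge\sqrt K$.

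### 4.1 Rooted forests

We first consider rooted forests, starting from $n$ isolated vertices. An update either *links* a root as a child of a vertex in another tree, or *cuts* a vertex from its parent.

Each vertex reserves a set of colors for its children and does not use these colors itself. The colors have weights. If the set of a child has smaller total weight than the set of its parent, then the parent has reserved a color that the child can use.

**Reserved colors.** There are *coarse* colors $1,2,3,\dots$, each of weight $Q$. There is also a *fine* color $(d,j)$ of weight $2^j$ for all integers $d,j$ with $1\le d\le2^j<Q$. The number of fine colors is $Q-1$. We write $\mathrm{wt}(T)$ for the total weight of a set $T$ of colors.

Each vertex $v$ holds nonnegative integer *thresholds* $t_1(v),\dots,t_Q(v)$, initially $0$. They determine sets

$$\emptyset=T_{Q+1}(v)\subseteq T_Q(v)\subseteq\dots\subseteq T_1(v)$$

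as follows. Given $T_{d+1}(v)$, let $J$ be the smallest nonnegative multiple of $2^{\lceil\log d\rceil}$ with $\mathrm{wt}(T_{d+1}(v))+J\ge t_d(v)$. To obtain $T_d(v)$, add the first $\lfloor J/Q\rfloor$ coarse colors not yet in the set, and add $(d,j)$ for each power $2^j$ in the binary expansion of $J\bmod Q$. These fine colors exist, since $2^{\lceil\log d\rceil}$ divides both $J$ and $Q$.

The added weight is exactly $J$, and $2^{\lceil\log d\rceil}\le 2d$. This gives the following.

**Observation 1.** *For all $v$ and $d$, we have $\mathrm{wt}(T_d(v))\ge t_d(v)$. If $T_d(v)\ne T_{d+1}(v)$, then $t_d(v)>0$ and $\mathrm{wt}(T_d(v))\le t_d(v)-1+2d$. The coarse colors in $T_d(v)$ form an initial segment of $1,2,3,\dots$, and $T_Q(v)$ contains no fine colors.*

The *rank* of $v$ is $\rho(v)=\mathrm{wt}(T_1(v))$. Let $h(v,t)$ be the number of children of $v$ of rank at least $t$. The algorithm maintains the following for all $v$ and $d$.

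**Invariant:**

- (I1) $h(v,t_d(v))\le3s^d$.
- (I2) If $t_d(v)>0$, then $h(v,t_d(v)-1)\ge s^d$.

To *reset* $t_d(v)$ is to set it to the smallest $t\ge0$ with $h(v,t)\le2s^d$. This restores (I1) and (I2) for $v$ and $d$. After an update, we walk from the vertex that gained or lost a child to its root. At each vertex on the way, we reset the thresholds that violate the invariant and recompute the rank.

**Lemma 7.** *After each update, all ranks are at most $2K$. During $m$ updates, there are at most $2m/s^d$ resets of thresholds with index $d$.*

*Proof.* We show by induction on the height of $v$ that its subtree has at least $s^{\rho(v)/2}$ vertices. This is clear if $\rho(v)=0$. Otherwise, let $d$ be the smallest index with $T_d(v)\ne T_{d+1}(v)$. By Observation 1, $t_d(v)>0$ and $t_d(v)-1\ge\rho(v)-2d$. By (I2), $v$ has at least $s^d$ children of rank at least $\rho(v)-2d$. Their subtrees contain at least $s^d\cdot s^{\rho(v)/2-d}$ vertices, as required. Since $n\le s^K$, the first claim follows.

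An *event* occurs at $v$ when $v$ gains or loses a child, or when the rank of one of its children changes. An event changes each number $h(v,t)$ by at most one. Hence, at least $s^d$ events occur at $v$ before the first reset of $t_d(v)$, and between any two of its resets. If there are $N$ events in total, there are at most $N/s^d$ resets with index $d$. Each event is caused by an update or by a reset, and each of these causes at most one event. Thus,

$$N\le m+N\sum_{d\ge1}s^{-d}\le m+N/2,$$

and $N\le2m$. ∎

**The coloring.** We run the algorithm of Lemma 6 in the background, with $q=2$ and $k=K$. It maintains a proper auxiliary coloring $\psi$, whose values we take to be $0,\dots,K$, with strict recourse at most $2Ks$. Fix an ordering of the fine and coarse colors in which the coarse colors appear in increasing order. All roots receive one special color. A vertex $u$ with parent $v$ is colored as follows.

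1. If $\rho(u)<t_d(v)$ for some $d$, then $u$ is *regular*. For the largest such $d$, it receives the first color in $T_d(v)\setminus T_1(u)$. This set is nonempty, since $\mathrm{wt}(T_1(u))<t_d(v)\le\mathrm{wt}(T_d(v))$.
2. Otherwise, $u$ is *exceptional*. Let $j$ be the lowest bit position in which $\psi(u)$ and $\psi(v)$ differ. Then $u$ receives, from a separate palette, the pair consisting of $j$ and bit $j$ of $\psi(u)$.

The second rule is one step of the color reduction of Cole and Vishkin [8]. By (I1) with $d=1$, a vertex has at most $3s$ exceptional children.

**Lemma 8.** *The algorithm maintains a proper coloring of a rooted forest with $O(\sqrt K)$ colors and strict recourse $O(Ks^2)$.*

*Proof.* By Lemma 7, only the first $2K/Q\le2Q$ coarse colors occur. In total, at most $3Q+2\lceil\log(K+1)\rceil=O(\sqrt K)$ colors are used.

Let $u$ be a child of $v$. If $u$ is regular, its color lies in $T_1(v)$, while the color of $v$ never does. If $u$ is exceptional, the two colors could agree only if $v$ were exceptional with the same position $j$. In that case, the two bits differ. Hence, the coloring is proper.

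During an update, a vertex $u$ can change color only in the following cases.

- (a) It is the vertex being linked or cut.
- (b) One of its thresholds is reset, or $\psi(u)$ changes.
- (c) Neither (a) nor (b) holds, and a threshold of its parent $v$ is reset.
- (d) None of the above holds, $u$ is exceptional, and $\psi$ changes at its parent.

Consider case (c), and let $d$ be the largest index reset at $v$. Suppose first that $d<Q$. The thresholds and sets of $v$ with indices above $d$ are unchanged, so $u$ keeps its color if $\rho(u)<t_{d+1}(v)$. By (I1), at most $3s^{d+1}$ children remain.

Suppose now that $d=Q$. If $\rho(u)$ is below both the old and the new value of $t_Q(v)$, then by Observation 1, the color of $u$ is the first coarse color outside $T_1(u)$, both before and after the update. By (I1), applied before and after, at most $6s^Q\le3s^{Q+1}$ children remain.

Thus, a reset with index $d$ accounts for at most $1+3s^{d+1}$ recolorings, and a change of $\psi$ at a vertex accounts for at most $1+3s$. By Lemmas 6 and 7, the number of recolorings during $m$ updates is at most

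$$m+\sum_{d=1}^Q\frac{2m}{s^d}\big(1+3s^{d+1}\big)+2Ksm(1+3s)=O(Ks^2m). \qquad ∎$$

### 4.2 Unrooted forests

In an unrooted forest, a new edge need not have a root as an endpoint. We handle this with the heavy paths of Sleator and Tarjan [14].

We keep a root in each tree. An edge deletion is a cut. To insert an edge $uv$, we first make $u$ the root of its tree and then link it below $v$. The *size* of a vertex is the number of vertices in its subtree. An edge is *heavy* if the child has more than half the size of the parent, and *light* otherwise. Each vertex has at most one heavy child, so the heavy edges form disjoint paths, which we regard as undirected. The light edges, directed towards the parents, form a rooted forest.

**Lemma 9.** *A link, a cut, or a change of root alters $O(\log n)$ edges of these two graphs.*

*Proof.* Let $u$ be the vertex that is linked, cut, or made the root. Let $P$ be the path from $u$ to the root, taken after a link, and before a cut or a change of root. The vertices outside $P$ keep their parents and sizes.

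Consider the two states before and after the operation. In each, $P$ is a path descending from a root, possibly with $u$ detached. The size drops by at least half along a light edge, so $P$ has at most $\log n$ light edges. Hence, at most $\log n+2$ vertices of $P$ have no heavy child on $P$.

An altered edge on $P$ is either the edge being linked or cut, or it is light in one of the two states. An altered edge outside $P$ keeps its direction, has its parent end $x$ on $P$, and is heavy in one of the states. In that state, it is the only heavy edge below $x$, and $x$ has no heavy child on $P$. Altogether, at most $4\log n+5$ edges are altered. ∎

**Theorem 4.** *For every integer $K\ge1$, a forest under edge updates can be colored with $O(\sqrt K)$ colors and strict recourse $O(Kn^{2/K}\log n)$.*

*Proof.* After each update, we carry out the $O(\log n)$ changes given by Lemma 9, with the deletions before the insertions. The forest of light edges is colored as in Lemma 8. The graph of heavy edges always has maximum degree at most two, so a 3-coloring of it can be maintained with at most one recoloring per insertion. Each vertex receives the pair of its two colors. ∎

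With $K=\lceil\log n/\log\log n\rceil$, Theorem 4 gives $O(\sqrt{\log n/\log\log n})$ colors and recourse $O(\log^4n)$. By Theorem 3, bipartite graphs need quadratically more colors for this recourse.

Finally, let $c$ be a constant. If $c$ exceeds a suitable absolute constant, we apply Theorem 4 with $K=\Theta(c^2)$. Otherwise, we use the trivial recourse $n$. Together with the lower bound of Barba et al. [1], this determines the exponent for forests up to a constant factor.

**Theorem 5.** *There is an absolute constant $A$ such that, for every constant $c\ge2$, the optimal deterministic recourse for $c$-coloring forests under edge updates is $\Omega(n^{2/(c(c-1))})$ and $O(n^{A/c^2})$.*
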